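\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tU}{\widetilde U}
\newcommand{\tN}{\widetilde N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Landau's criterion for traveling waves]{Landau's criterion for traveling waves of the nonlocal Gross--Pitaevskii equation}
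\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Gross--Pitaevskii equation in three or more dimensions. For a class of interactions containing all superpositions of Yukawa potentials of bounded range, we prove that no localized traveling wave moves faster than the Landau speed. This speed can be much smaller than the speed of sound. There is no restriction on the amplitude, the symmetry or the vortices of the wave.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show that Landau's critical speed, which is defined in terms of linear waves, also limits the speed of nonlinear waves of any amplitude. We work with the nonlocal Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_t\Psi+\Delta\Psi+\Psi\,W*(1-|\Psi|^2)=0\quad\text{in }\R\times\R^d,\qquad d\ge3,
\end{equation}
which describes a superfluid of density one at infinity.

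Two speeds are attached to this equation. The speed of sound $c_s$ is the phase speed of long waves. The Landau speed $c_L$ is the smallest of all phase speeds. They agree for the contact interaction $W=\delta$, but one has $c_L<c_s$ when the interaction has a long enough range. The known obstructions to traveling waves come from the Mach cone, and they give nothing in the range
\[
c_L<c<c_s .
\]
In this range a traveling wave is resonant only with linear waves whose frequency is bounded away from zero. One might expect that it could avoid radiating by accident, as embedded solitons do in one dimension. Our goal is to prove that it cannot.

The proof compares two facts. By the conservation of mass and momentum, a nontrivial subsonic wave carries a nonzero dipole; this is a statement at frequency zero. Since its energy is finite, it emits no resonant waves; this is a statement at nonzero frequencies. We show that the second statement can be continued along the complex dispersion relation down to frequency zero, where it contradicts the first.

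\subsection{Landau's criterion}
Landau \cite{Landau} observed that a body moving through a superfluid can create excitations precisely when its speed exceeds $\inf_k\omega(k)/|k|$, where $\omega$ is the dispersion relation. Nonlocal interactions are a standard way to obtain models in which the infimum is attained at a nonzero frequency; see Pomeau--Rica \cite{PR}, Berloff--Roberts \cite{BR} and Baym--Pethick \cite{BP}. Landau's argument shows that radiation is allowed above $c_L$. It does not show that every moving disturbance must radiate.

We consider radial kernels, and write $\widehat W(k)=V(k\cdot k)$. The dispersion relation for \eqref{GP} is then
\[
\omega(k)^2=\Omega(|k|^2),\qquad \Omega(s)=s\,v(s),\qquad v(s)=s+2V(s).
\]
Thus $v$ is the square of the phase speed, and
\[
c_s^2=v(0),\qquad c_L^2=\min_{s\ge0}v(s).
\]
For the Yukawa, or screened Coulomb, kernel $V(s)=(1+\ell^2s)^{-1}$ with $\ell>1/\sqrt2$, one finds $c_s^2=2$ and $c_L^2=(2\sqrt2\,\ell-1)/\ell^2$. The latter tends to zero as $\ell\to\infty$.

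\subsection{Traveling waves}
We write $x=(x_1,y)\in\R\times\R^{d-1}$. The function $\Psi=u(x_1+ct,y)$, with $c>0$, solves \eqref{GP} if
\begin{equation}\label{TW}
ic\,\partial_1u+\Delta u+u\,W*\eta=0,\qquad \eta=1-|u|^2 .
\end{equation}

For $W=\delta$ the study of \eqref{TW} goes back to Jones and Roberts \cite{JR}; see \cite{BGS} for a survey. Finite energy solutions exist at all subsonic speeds, by Mari\c s \cite{Maris13} for $d\ge3$ and by the recent preprint \cite{GLQW} for $d=2$. They do not exist at supersonic speeds. This is a theorem of Gravejat \cite{G03}, extended to other local nonlinearities by Mari\c s \cite{Maris08}.

The work closest to ours is that of de Laire \cite{dL}, who extended Gravejat's theorem to nonlocal kernels under suitable conditions on $\widehat W$. In all three nonexistence results, the resonant frequencies accumulate at the origin, and an integral identity follows by continuity. For the kernels considered here this requires $c\ge c_s$. In one dimension, traveling waves of the nonlocal equation are constructed in \cite{dLM,dLLM}, and the role of the Landau speed is explored numerically in \cite{dLDLM}. We are not aware of any earlier nonexistence result for waves of arbitrary size with $c_L<c<c_s$.

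\subsection{Kernels and solutions}
Throughout the paper we assume the following.
\begin{enumerate}
\item[(W1)] $V$ is holomorphic and bounded in a half-plane $\Re s>-s_0$, with $s_0>0$.
\item[(W2)] $V(0)>0$, and $V\ge0$, $V'\le0$, $V''\ge0$ on $[0,\infty)$.
\end{enumerate}
Our main examples are the superpositions of contact and Yukawa interactions,
\begin{equation}\label{Yukawa}
V(s)=a+\int_{[t_0,\infty)}\frac{d\nu(t)}{s+t},\qquad a\ge0,\quad t_0>0,\quad \nu\ge0,\quad 0<V(0)<\infty .
\end{equation}

\begin{definition}
A \emph{localized traveling wave} is a distributional solution $u\in C^1(\R^d)$ of \eqref{TW} such that $\nabla u,\eta\in L^2$ and, for some $\eps_0>0$,
\begin{equation}\label{decay}
|\nabla u(x)|+|\eta(x)|\lesssim\jb{x}^{-1-\eps_0}.
\end{equation}
\end{definition}

\subsection{Main results}
For the kernels \eqref{Yukawa} we cover all speeds above $c_L$.

\begin{theorem}[Landau's criterion]\label{t:main}
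Let $d\ge3$ and let $V$ be of the form \eqref{Yukawa}. Then every localized traveling wave with speed $c>c_L$ is constant.
\end{theorem}

The supersonic part of this statement follows from the method of \cite{G03,dL}. The new part is the subsonic one, which holds for more general kernels.

\begin{theorem}\label{t:general}
Let $d\ge3$, assume (W1), (W2), and let $c_L<c\le c_s$. Suppose that
\begin{equation}\label{H}
\Omega'(s)>0\ \text{ for }s\ge0,\qquad \Im\Omega(s)>0\ \text{ for }0<\arg s\le\arccos(c/c_s).
\end{equation}
Then every localized traveling wave with speed $c$ is constant.
\end{theorem}

\begin{corollary}\label{c:gauss}
Let $d\ge3$ and $V(s)=e^{-as}$ with $\frac12<a\le4$. Then $c_L<c_s$, and every localized traveling wave with $c_L<c\le c_s$ is constant.
\end{corollary}

Some comments on the hypotheses are in order.

\begin{remark}
Nothing is assumed about $u$ on compact sets. It may be large, and it may vanish.
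\end{remark}

\begin{remark}
Condition \eqref{decay} is the short range condition of scattering theory. It is much weaker than the decay $|x|^{-d}$ known for subsonic waves of the local equation \cite{G04}. We do not know whether it follows from the finiteness of the energy when $c_L<c<c_s$.
\end{remark}

\begin{remark}
Condition \eqref{H} requires $\omega$ to be increasing. Our results therefore cover phase speeds with an interior minimum, but not spectra in which $\omega$ itself has a local minimum. The case $d=2$ is not covered either, since Lemma~\ref{l:K} below fails there.
\end{remark}

For linear equations with a compactly supported source, it is classical that the absence of radiation propagates along the complex dispersion relation. See H\"ormander \cite{H73}, Kuchment--Vainberg \cite{KV}, and Krein's theorem on the wave resistance of thin ships \cite{Ko}. There one uses that the Fourier transform of the source is entire. Here the source is the nonlinearity, which decays only algebraically. This creates three difficulties.
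\begin{itemize}
\item At the \textbf{resonant frequencies} we must prove some initial analyticity, although the equation is not elliptic at infinity.
\item At the \textbf{evanescent frequencies} we must continue the solution and its source together, over a distance which is not small.
\item At \textbf{low frequencies} the complex dispersion relation is tangent to the cone on which the source is singular.
\end{itemize}

\subsection{Plan of the paper}
In Section~\ref{s:cl} we use the conservation laws to reduce the theorems to one integral identity. In Section~\ref{s:disp} we describe the subsonic dispersion relation, and reduce this identity to two propositions. Section~\ref{s:res} provides the initial analyticity. The two propositions are proved in Sections~\ref{s:low} and~\ref{s:cont}.

A norm without subscript is an $L^2$ norm. Implicit constants may depend on $W$, $c$ and $u$. The variable dual to $(x_1,y)$ is $k=(\xi,\zeta)$, and $s=k\cdot k$. We write $\widehat f$ for the full Fourier transform, with $\widehat f(0)=\int f$, and $\widetilde f(\xi,y)$ for the transform in $x_1$ alone.

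\section{Conservation laws and integral identities}\label{s:cl}

Let $u$ be a localized traveling wave. By (W1) and Cauchy's estimates, $\widehat W$ is a symbol of order zero in a tube around $\R^d$. Hence convolution with $W$ is bounded on $L^p$ for $1<p<\infty$, and $|W(x)|\lesssim|x|^{-d}e^{-\gamma|x|}$ for $x\ne0$ and some $\gamma>0$. Since $u$ is bounded and $\nabla u,\eta\in L^2\cap L^\infty$, elliptic regularity gives, by induction on $j$, that $\nabla u,\eta\in W^{j,p}$ for all $j$ and all $2\le p<\infty$.

\subsection{Mass and momentum}
Outside a large ball $u$ does not vanish, and it has a smooth phase because $d\ge3$. We extend this phase to a smooth real function $\theta$ on $\R^d$, and set
\[
J=\Im(\bar u\nabla u),\qquad G=\nabla\theta-J,\qquad F=|\nabla u|^2+\eta\,W*\eta-cG_1 .
\]
Outside a ball we have $G=\eta\nabla\theta$, so $F$ and $G$ are integrable. Multiplying \eqref{TW} by $\bar u$ and taking imaginary and real parts, we obtain
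\begin{equation}\label{hydro}
\Delta\theta-\frac c2\,\partial_1\eta=\dv G,\qquad -\frac12\Delta\eta+W*\eta-c\,\partial_1\theta=F .
\end{equation}
The momentum is $\cP=\frac12\int G_1\,dx$. We also need the quantities
\[
A_j=\int|\partial_ju|^2dx,\qquad A=\sum_jA_j,\qquad \Pi=\frac14\int\eta\,W*\eta\,dx,
\]
\[
\Pi_j=\frac1{4(2\pi)^d}\int k_j\,\partial_j\widehat W\,|\widehat\eta|^2dk .
\]
By (W2) we have $\Pi\ge0$ and $\Pi_j\le0$. The next lemma contains the Pohozaev identities of \cite{G03,dL}. We include the short proof.

\begin{lemma}\label{l:poh}
We have
\begin{equation}\label{poh}
\frac A2+\Pi-A_j-\Pi_j=\begin{cases}0,&j=1,\\ c\,\cP,&j\ge2.\end{cases}
\end{equation}
In particular $\cP\ge0$.
\end{lemma}

\begin{proof}
Multiplying \eqref{TW} by $\partial_j\bar u$ and taking the real part gives the local balance of momentum
\[
\frac c2(\partial_jG_1-\partial_1G_j)+\dv\Re(\partial_j\bar u\,\nabla u)-\frac12\partial_j|\nabla u|^2-\frac12(W*\eta)\,\partial_j\eta=0 .
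\]
We integrate against $X=x_j\chi(x/R)$, where $\chi$ is a bump function equal to one near zero, and let $R\to\infty$. Only the last term needs care. We have
\[
\jb{W*\eta,X\partial_j\eta}=\tfrac12\jb{[W*,X]\partial_j\eta,\eta}-\tfrac12\jb{(\partial_jX)W*\eta,\eta}.
\]
The kernel of the commutator is dominated by $C|x-x'||W(x-x')|$, and $|x|W$ is integrable. So the right-hand side tends to $2\Pi_j-2\Pi$, which proves \eqref{poh}. Summing over $j$ we find
\[
(d-1)c\,\cP=\Big(\frac d2-1\Big)A+d\,\Pi-\sum_j\Pi_j\ge0.\qedhere
\]
\end{proof}

\subsection{The vanishing of the dipole}
The heart of the paper is the following statement.

\begin{proposition}\label{p:dipole}
Let $c>c_L$. If $c<c_s$, assume also \eqref{H}. Then
\begin{equation}\label{dipole}
\widehat F(0)+\frac{c_s^2}{c}\,\widehat G_1(0)=0,\qquad\text{that is,}\qquad A+4\Pi+2\Big(\frac{c_s^2}{c^2}-1\Big)c\,\cP=0 .
\end{equation}
\end{proposition}

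For supersonic waves this is the identity of Gravejat and de Laire. The point is that it persists below the speed of sound. We first deduce our results from it.

\begin{proof}[Proof of Theorem~\ref{t:general}]
If $c\le c_s$, the three terms in the second form of \eqref{dipole} are nonnegative. Hence $A=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The kernels \eqref{Yukawa} satisfy (W1) and (W2). Moreover $(sV)'>0$ for $s\ge0$, and $\Im(sV)\ge0$ for $\Im s>0$. Since $\Im s^2>0$ in the open first quadrant, \eqref{H} holds, and the case $c\le c_s$ follows from Theorem~\ref{t:general}.

Let $c>c_s$. By \eqref{poh} and \eqref{dipole}, for $j\ge2$ we have
\[
A_j+\Pi+\Pi_j=\tfrac12(A+4\Pi-2c\,\cP)=-c_s^2c^{-1}\cP\le0 .
\]
On the other hand $\sum_{j\ge2}(\Pi+\Pi_j)\ge0$, because $(d-1)V+2|\zeta|^2V'\ge2(sV)'\ge0$. Thus $u$ does not depend on $y$. As $\nabla u\in L^2$, it is constant.
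\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gauss}]
Here $c_s^2=2>c_L^2=(1+\log2a)/a\ge(1+\log8)/4$, so $2ec^2>4\ge a$. Let $s=re^{i\varphi}$ with $\varphi>0$ and $\gamma=\cos\varphi\ge c/\sqrt2$, and put $t=ar$. We use
\[
\sin(\varphi-t\sin\varphi)\ge-(t-1)_+\sin\varphi\ge-\tfrac14t^2\sin\varphi,\qquad te^{-t\gamma}\le(e\gamma)^{-1}.
\]
These give
\[
\frac{\Im\Omega(s)}{2\Im s}=\frac{t\gamma}a+e^{-t\gamma}\,\frac{\sin(\varphi-t\sin\varphi)}{\sin\varphi}\ge t\Big(\frac\gamma a-\frac1{4e\gamma}\Big)>0 .
\]
Letting $\varphi\to0$, and using $\Omega'(0)=2$, we also get $\Omega'>0$. So \eqref{H} holds.
\end{proof}

\subsection{The equation in Fourier variables}
Set
\[
m(k)=\Omega(s)-c^2\xi^2 .
\]
Solving \eqref{hydro} for $\widehat\eta$ and $\widehat\theta$ away from $k=0$, we find
\begin{equation}\label{fourier}
m\,\widehat\eta=2s\widehat F+2c\,\xi\,k\cdot\widehat G,\qquad m\,\widehat\theta=-i\big(c\,\xi\widehat F+v(s)\,k\cdot\widehat G\big).
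\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:dipole} when $c\ge c_s$]
We have $v(s)<c^2$ for small $s>0$; if $c=c_s>c_L$, this follows from the convexity of $v$. So $m$ vanishes at real points $(\xi,\pm\zeta)$ with $\xi^2=\Omega(s)/c^2$ and $|\zeta|^2=s-\xi^2>0$. The function $1/m$ is not square integrable near such a point. Hence the continuous function $s\widehat F+c\xi k\cdot\widehat G$ vanishes there. We add the relations for the two signs, divide by $s$, and let $s\to0$.
\end{proof}

For the subsonic case we need a closed quadratic system. Let $b$ be a smooth vector field equal to $\nabla|u|/|u|$ outside a ball, and define
\[
U=(\eta,\nabla\theta,b),\qquad N=(N_1,N_2,N_3),
\]
\[
N_3=b+\tfrac12\nabla\eta,\qquad N_2=G,\qquad N_1=F+\dv N_3 .
\]
Outside a ball we have $N_3=\eta b$ and $N_2=\eta\nabla\theta$. Dividing \eqref{TW} by $u$ and taking the real part gives $N_1=|\nabla\theta|^2-|b|^2$ there. Together with \eqref{fourier} this yields
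\begin{equation}\label{system}
\widehat U=K\widehat N,\qquad K=\frac Pm,\qquad N=Q(U,U)+f .
\end{equation}
Here $Q$ is a symmetric bilinear map with constant coefficients, and $f\in C_c^\infty$. The entries of the matrix $P$ are polynomials in $k$ and $V(s)$, and $|P(k)|\lesssim|k|^2\jb k^2$ for $\Re s\ge0$. We have $U\in H^j$ and $N\in W^{j,1}$ for all $j$.

\section{The subsonic dispersion relation}\label{s:disp}

From now on we assume $c_L<c<c_s$ and \eqref{H}. For real $\xi$, let $s(\xi)\ge0$ be the solution of $\Omega(s)=c^2\xi^2$. It is an analytic function of $\xi^2$. We set
\[
M(\xi)=\xi^2-s(\xi)=\xi^2\Big(1-\frac{c^2}{v(s(\xi))}\Big),\qquad \mu=\sqrt{\max(M,0)},\qquad \lambda_0=\sqrt{1-\frac{c^2}{c_s^2}} .
\]
The convex function $v$ takes the value $c^2$ at exactly two points $\xi_1^2<\xi_2^2$. We have $v'<0$ on $[0,\xi_1^2]$ and $v'>0$ on $[\xi_2^2,\infty)$. Steady linear waves with $\xi_1<|\xi|<\xi_2$ oscillate in $y$. The others are evanescent, with rate $\mu(\xi)$.

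\begin{lemma}\label{l:disp}
a) The real zero set of $m$ is $\{0\}\cup\Gamma$, where $\Gamma$ is compact, $0\notin\Gamma$, and $\nabla m\ne0$ on $\Gamma$. We have $m\approx|k|^2$ near zero and $m\approx|k|^4$ near infinity.

b) For real $\xi\neq0$ and $|\Im\zeta|\le\lambda_0|\xi|$ we have
\begin{equation}\label{factor}
K(\xi,\zeta)=\frac{B(\xi,\zeta)}{\zeta\cdot\zeta+M(\xi)},\qquad|B|\lesssim|k|^2,
\end{equation}
where $B$ is holomorphic in $\zeta$.

c) For small $\xi>0$ we have $\mu\sim\lambda_0\xi$, $\mu'>0$ and $-\mu''\approx\xi$.

d) Let $\rho(\xi)=|\xi|(1+\xi^2/L^2)^{-1/2}$ with $L$ large. On $(0,\xi_1)$ the ratio $\mu/\rho$ decreases from $\lambda_0$ to $0$. On $(\xi_2,\infty)$ it increases from $0$ to $\infty$. Its derivative does not vanish on either interval.
\end{lemma}

\begin{proof}
a) If $\zeta\ne0$ then $\nabla_\zeta m=2\Omega'(s)\zeta\ne0$. On the axis $m=\xi^2(v(\xi^2)-c^2)$, and the zeros $\pm\xi_1,\pm\xi_2$ are simple. The behavior near zero follows from $c<c_s$.

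b) Let $\zeta=t+ip$. Then $\Re s\ge(1-\lambda_0^2)\xi^2+|t|^2$ and $|\Im s|\le2\lambda_0|\xi||t|$. Hence $|s|\approx|k|^2$ and $|\arg s|\le\arcsin\lambda_0=\arccos(c/c_s)$. By \eqref{H}, the continuous function
\[
\frac{m}{\zeta\cdot\zeta+M(\xi)}=\frac{\Omega(s)-\Omega(s(\xi))}{s-s(\xi)}
\]
does not vanish on this closed set. For large $k$ its modulus is comparable to $|k|^2$, since $s(\xi)\le c|\xi|$. This proves \eqref{factor}.

c), d) The derivative of $(\mu/\xi)^2$ is $2c^4\xi\,v'/(v^2\Omega')$. It is at most $-c_1\xi$ on $(0,\xi_1)$, for some $c_1>0$, and it is positive on $(\xi_2,\infty)$. Near zero, $\mu/\xi$ is an analytic function of $\xi^2$, so c) follows. Since $\mu/\xi\le1$ and $(\log(\rho/\xi))'=-\xi/(L^2+\xi^2)$, part d) holds when $L^2>2/c_1$.
\end{proof}

We fix $L$ and $\rho$ as in part d). The function $\rho$ is increasing and strictly concave on $[0,\infty)$, and $\rho\le\min(|\xi|,L)$. The next definition will serve to measure transverse decay.

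\begin{definition}
Let $w\ge0$ be a bounded function on $E\subset\R$. We say that $U$ \emph{has rate $w$ on $E$} if
\[
\sup_{\xi\in E}\big\|e^{\vartheta w(\xi)|y|}\,\tU(\xi,\cdot)\big\|<\infty\qquad\text{for every }\vartheta<1 .
\]
When $E$ is not mentioned, we mean $E=\R$.
\end{definition}

The proof of Proposition~\ref{p:dipole} rests on two results.

\begin{proposition}\label{p:low}
There is $\delta>0$ such that $U$ has rate $\mu$ on $[-\delta,\delta]$. For $0<|\xi|\le\delta$ the function $\widehat N(\xi,\cdot)$ extends holomorphically to $|\Im\zeta|<\mu(\xi)$, and
\begin{equation}\label{cont}
\lim_{\xi\to0}\ \sup_{|p|<\mu(\xi)}|\widehat N(\xi,ip)-\widehat N(0)|=0 .
\end{equation}
\end{proposition}

\begin{proposition}\label{p:rate}
The function $U$ has rate $\lambda_0\rho$.
\end{proposition}

By Lemma~\ref{l:disp}\,d) we have $\lambda_0\rho>\mu$ on $(0,\xi_1)$. So the second proposition says that $U$ decays faster than the evanescent linear waves.

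\begin{proof}[Proof of Proposition~\ref{p:dipole} when $c<c_s$]
Fix a small $\xi>0$ and a unit vector $e\in\R^{d-1}$. The first equation in \eqref{fourier} extends to $|\Im\zeta|<\mu(\xi)$. By Proposition~\ref{p:rate}, $\widehat\eta(\xi,\cdot)$ is holomorphic near the points $\zeta=\pm i\mu(\xi)e$, where $m$ vanishes. Hence $s\widehat F+c\xi k\cdot\widehat G$ tends to zero as $\zeta=\pm ir e$ approaches either point. By \eqref{cont} this gives, as $\xi\to0$,
\[
s(\xi)\widehat F(0)+c\,\xi^2\widehat G_1(0)\pm ic\,\xi\mu(\xi)\,(0,e)\cdot\widehat G(0)=o(\xi^2).
\]
We add the two relations and use $s(\xi)/\xi^2\to c^2/c_s^2$. This is \eqref{dipole}.
\end{proof}

It remains to prove Propositions~\ref{p:low} and~\ref{p:rate}.

\section{The resonant frequencies}\label{s:res}

In this section we turn the absence of radiation into a small amount of analyticity.

\begin{proposition}\label{p:seed}
a) For every $j$, the map $\xi\mapsto\jb\xi^j\,\tU(\xi)$ is bounded and continuous with values in $H^j(\R^{d-1})$.

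b) There is $\eps_1\in(0,1)$ such that $U$ has rate $2\eps_1\min(|\xi|,1)$.

c) The map $\xi\mapsto\tU(\xi)\in L^2(\R^{d-1})$ extends holomorphically to a complex neighborhood of each real $\xi\ne0$.
\end{proposition}

We note a consequence of part a). If $U$ has rate $w$, then interpolation gives
\begin{equation}\label{interp}
\sup_\xi\ \jb\xi^2\big\|e^{\vartheta w(\xi)|y|}\partial_y^\alpha\tU(\xi)\big\|_{L^2\cap L^\infty}<\infty\qquad\text{for all $\alpha$ and all $\vartheta<1$}.
\end{equation}

\subsection{Polynomial decay}
We set $\sigma=5/4$.

\begin{lemma}\label{l:poly}
For all $\alpha$ we have $\jb x^{\sigma+|\alpha|}\partial^\alpha U\in L^2$ and $\jb x^{2\sigma+|\alpha|}\partial^\alpha N\in L^2$.
\end{lemma}

\begin{proof}
Let $1=P_{\rm hi}+\sum_{\nu\le\nu_0}P_\nu$ be a Littlewood--Paley decomposition. We take $\nu_0\le1$ so small that $m\approx|k|^2$ on the support of every $P_\nu$.

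For the high frequencies we claim that, for $t\ge0$,
\begin{equation}\label{agmon}
\jb x^{t+1}P_{\rm hi}\partial^\alpha N\in L^2\quad\Longrightarrow\quad\jb x^tP_{\rm hi}\partial^\alpha U\in L^2 .
\end{equation}
This is Agmon's division argument \cite{Agmon}. Away from $\Gamma\cup\{0\}$, all derivatives of $K$ are bounded. Near a point of $\Gamma$ we choose coordinates $(z_1,z')$ with $z_1=m$, and localize. We then have a continuous function $g\in H^{t+1}$ with $g/z_1\in L^2$. It follows that $g(0,z')=0$, so $g/z_1=\int_0^1(\partial_1g)(\tau z_1,z')\,d\tau$. The integrand is $O(\tau^{-1/2})$ in $H^t$, which proves \eqref{agmon}.

For the low frequencies we use that the kernels of $P_\nu K(D)$, rescaled to unit size, form a bounded set of Schwartz functions. Let $\chi$ be a bump function equal to one near zero. Then, for $t\ge0$ and integer $l\ge0$,
\begin{equation}\label{LP}
\|\jb{\nu x}^tP_\nu\partial^\alpha U\|\lesssim\nu^{|\alpha|}\Big(\nu^{d/2}\|N\|_{L^1}+\nu^{-l}\big\|\jb{\nu x}^t\nabla^l[(1-\chi(\nu x))N]\big\|\Big).
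\end{equation}

Suppose first that $\jb x^tU\in L^2$, and let $t<t'\le t+\eps_0$ with $t'<3/2$. By \eqref{decay} we have $\jb x^{t'+1}N\in L^2$. Then \eqref{LP} with $l=0$ gives $\|\jb x^{t'}P_\nu U\|\lesssim\nu^{3/2-t'}+\nu$. With \eqref{agmon} we get $\jb x^{t'}U\in L^2$. Starting from $t=0$, we reach every $t<3/2$. By interpolation, $\jb x^\sigma\partial^\alpha U\in L^2$ for all $\alpha$.

Suppose next that, for some $a\ge0$,
\begin{equation}\label{Pa}
\jb x^{\sigma+\min(|\alpha|,a)}\partial^\alpha U\in L^2\quad\text{for all }\alpha .
\end{equation}
By Sobolev's inequality, $\jb x^{2\sigma+\min(|\alpha|,a)}\partial^\alpha N\in L^2$. Since $P_{\rm hi}N$ can be expressed through derivatives of $N$ of any order, $\jb x^{2\sigma+a}P_{\rm hi}\partial^\alpha N\in L^2$ for all $\alpha$. So \eqref{agmon} gives $\jb x^{\sigma+a+1/4}P_{\rm hi}\partial^\alpha U\in L^2$. In \eqref{LP} we take $t=2\sigma+a$ and $l=\lceil a\rceil$. The right-hand side is then $O(\nu^{|\alpha|+3/2})$, and therefore
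\[
\|\jb x^{\sigma+\min(|\alpha|,a+1/4)}P_\nu\partial^\alpha U\|\lesssim\nu^{1/4}.
\]
Thus \eqref{Pa} holds with $a+1/4$ in place of $a$, and hence for all $a$.
\end{proof}

\subsection{A weighted estimate with uniform constants}
We now need to know how the constants in Lemma~\ref{l:poly} depend on $\alpha$. In a thin tube around $\R^d$ we have $|v(s)|\gtrsim\jb k^2$. So \eqref{hydro} can be written as
\begin{equation}\label{divform}
\dv(\cA(D)\nabla\theta)=\dv(B_1(D)N),\qquad U=B_2(D)\nabla\theta+B_3(D)N .
\end{equation}
Here $\cA=I-c^2v(s)^{-1}e_1\otimes e_1$, and the $B_j$ are bounded and holomorphic in the tube. For such multipliers we use the following standard fact.

\begin{lemma}\label{l:mult}
Let $B$ be bounded and holomorphic for $|\Im k|<a+\gamma$, and let $\phi$ be real with Lipschitz constant at most $a$. Then $\|e^\phi B(D)e^{-\phi}\|_{L^2\to L^2}\le C\sup|B|$, where $C$ depends only on $\gamma$, the dimension, and an upper bound for $a$.
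\end{lemma}

\begin{proof}
For linear weights $p\cdot x$ with $|p|<a+\gamma$, this is Plancherel's theorem. Let $Q_i$ be the unit cube centered at the lattice point $i$. Choosing $p$ parallel to $i-j$ gives $\|1_{Q_i}B(D)1_{Q_j}\|\lesssim e^{-(a+\gamma/2)|i-j|}\sup|B|$. We conclude by Schur's test.
\end{proof}

Given $\ell\ge2$ and a small $\eps>0$, we set $T=\ell/\eps$ and $\Lambda(x)=T\Lambda_0(x/T)$. Here $\Lambda_0$ is a fixed smooth positive function equal to $|x|$ for $|x|\ge2$. We consider smooth real weights $\phi$ such that, for $|\alpha|\ge1$,
\begin{equation}\label{weights}
|\partial^\alpha\phi|\le C_\alpha\ell\Lambda^{-|\alpha|}\ \text{ on }\R^d,\qquad|\partial^\alpha(\phi-\ell\log|x|)|\le C_\alpha\eps\ell|x|^{-|\alpha|}\ \text{ for }|x|\ge2T .
\end{equation}

\begin{lemma}\label{l:carleman}
Given the constants $C_\alpha$, there are $\eps\in(0,1/8)$ and $C$, independent of $\ell$, with the following property. If $\phi$ satisfies \eqref{weights}, and $\psi,g$ are real with $\dv(\cA(D)\nabla\psi)=\dv g$, then
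\begin{equation}\label{carleman}
\|\Lambda^{-1}e^\phi\nabla\psi\|\le C\Big(\|e^\phi g\|+\ell\|\Lambda^{-2}e^\phi\psi\|+\|\Lambda^{-1}e^\phi\nabla\psi\|_{L^2(|x|\le4T)}\Big),
\end{equation}
provided that all these norms are finite.
\end{lemma}

\begin{proof}
Near $\Gamma$ we use a positive commutator argument, in the tradition of Froese--Herbst \cite{FH} and Herbst--Skibsted \cite{HS}. Elsewhere we use an energy estimate. All constants below are independent of $\ell$ and $\eps$.

\medskip
\noindent\textbf{Step 1: the commutator.}
Define
\[
q=k\cdot\cA k=\frac{m}{v(s)},\qquad q_1=e^{-s}q,\qquad b_0=2q_1^2+|\nabla q_1|^2 .
\]
By Lemma~\ref{l:disp}\,a), $b_0(k)>0$ for real $k\ne0$. We claim that, for $z\in L^2$,
\begin{equation}\label{step1}
\jb{b_0(D)z,z}\le\|e^\phi q_1(D)e^{-\phi}\Lambda z\|^2+C\eps\|z\|^2+C\|z\|_{L^2(|x|\le4T)}^2 .
\end{equation}

We use the Weyl calculus \cite[\S\S18.5--18.6]{H3} for the metric $\Lambda^{-2}dx^2+dk^2$. Its structure constants are uniform, and each order gains a factor $\Lambda^{-1}\lesssim\eps$. We write $a\in S(h)$ if $|\partial_x^\alpha\partial_k^\beta a|\lesssim h\Lambda^{-|\alpha|}$ for all $\alpha,\beta$.

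The kernel $\mathcal K$ of $q_1(D)$ decays exponentially, and $|\nabla\phi|\lesssim\ell/\Lambda\lesssim\eps$. The Weyl symbol of $e^\phi q_1(D)e^{-\phi}$ is
\[
a(x,k)=\int\mathcal K(x')\,e^{\phi(x+x'/2)-\phi(x-x'/2)-ik\cdot x'}dx' .
\]
By Taylor's formula, $a-q_1(k+i\nabla\phi(x))\in S(\ell\Lambda^{-3})$. Put $\mathbf n=\ell^{-1}\Lambda\nabla\phi$ and $H=\ell^{-1}\Lambda^2\nabla^2\phi$, which belong to $S(1)$. Since $q_1$ is real on $\R^d$, the three symbols
\[
\Re a-q_1,\qquad\ell^{-1}\Lambda\Im a-\mathbf n\cdot\nabla q_1,\qquad\ell^{-1}\Lambda^2\{\Re a,\Im a\}-H(\nabla q_1,\nabla q_1)
\]
belong to $S(\eps)$.

Let $X,Y$ be the symmetric operators with symbols $\Re a,\Im a$. We have $\ell\ge2$ and, for small $\eps$, $\Lambda^2\ge2\ell$. So for $z\in C_c^\infty$,
\[
\ell^{-1}\|(X+iY)\Lambda z\|^2\ge2\|\Lambda^{-1}X\Lambda z\|^2+2\|\ell^{-1}Y\Lambda z\|^2+\ell^{-1}\jb{\Lambda\,i[X,Y]\Lambda z,z}.
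\]
Modulo $S(\eps)$, the right-hand side is the quadratic form with symbol
\[
b_1=2q_1^2+2(\mathbf n\cdot\nabla q_1)^2+H(\nabla q_1,\nabla q_1).
\]
For $|x|\ge2T$ we have $\mathbf n=x/|x|$ and $H=I-2x\otimes x/|x|^2$, modulo $S(\eps)$. Hence $b_1=b_0$ there, modulo $S(\eps)$. Let $\chi_T$ be a cutoff at scale $T$, equal to one for $|x|\le3T$ and supported in $|x|\le4T$. Then
\[
b_1^w-b_0(D)-\chi_T(b_1-b_0)^w\chi_T
\]
has symbol in $S(\eps)$, and so its norm on $L^2$ is $O(\eps)$. This proves \eqref{step1} for $z\in C_c^\infty$.

The kernel of $(X+iY)\Lambda$ is $O(\Lambda(x)e^{-\gamma|x-x'|})$ for some $\gamma>0$. So its commutator with $\chi(x/R)$ is bounded and tends strongly to zero as $R\to\infty$. This extends \eqref{step1} to all $z\in L^2$ for which the right-hand side is finite.

\medskip
\noindent\textbf{Step 2: the energy estimate.}
Let $\phi_1=\phi-\log\Lambda$ and $Z=e^{\phi_1}\psi$. Denote by $\mathcal R$ the sum of the three terms on the right of \eqref{carleman}. Then
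\[
e^{\phi_1}\nabla\psi=\nabla Z-Z\nabla\phi_1,\qquad\|Z\nabla\phi_1\|\lesssim\mathcal R .
\]
We apply \eqref{step1} to $z=e^{\phi_1}\partial_j\psi$. Since $q_1(D)\partial_j\psi=-\partial_je^\Delta\dv g$, Lemma~\ref{l:mult} gives
\[
\jb{b_0(D)\nabla Z,\nabla Z}\lesssim\eps\|\nabla Z\|^2+\mathcal R^2 .
\]
Next we test the equation against $e^{2\phi_1}\psi$. This is justified by a cutoff, as $\Lambda^{-1}Z\in L^2$. The kernel of $v(-\Delta)^{-1}$ is integrable against an exponential weight, so $e^{\phi_1}\cA(D)e^{-\phi_1}-\cA(D)$ has norm $O(\eps)$. We obtain
\[
\jb{\cA(D)\nabla Z,\nabla Z}\le C\big(\eps\|\nabla Z\|^2+\mathcal R\|\nabla Z\|+\mathcal R^2\big).
\]
Finally, Lemma~\ref{l:disp}\,a) shows that $q+C|k|^2b_0\gtrsim|k|^2$ for $C$ large. Combining the last two estimates and taking $\eps$ small, we get $\|\nabla Z\|\lesssim\mathcal R$.
\end{proof}

\subsection{Factorial bounds}
Analyticity in a cone is often proved by estimating $x^n\partial^nU$; see \cite{CN} for elliptic equations. We use finite differences instead of derivatives, so that the region $|x|\lesssim n$ costs nothing. For $0<h\le1$ let
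\[
D_hU(x)=U(x+he_1)-U(x),\qquad\pi_n(x)=\prod_{j=0}^{n-1}\jb{x+jhe_1}.
\]
These weights are chosen to match the Leibniz rule. With $x^j=x+jhe_1$ we have
\begin{equation}\label{leibniz}
\begin{gathered}
D_h^nQ(U,U)(x)=\sum_{j=0}^n\binom nj Q\big(D_h^jU(x),D_h^{n-j}U(x^j)\big),\\
\pi_n(x)=\pi_j(x)\,\pi_{n-j}(x^j).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:fact}
There is $C$ such that $\|\jb x^{n+1}D_h^nU\|\le C^{n+1}n!$ for all $n\ge0$ and $0<h\le1$.
\end{lemma}

\begin{proof}
Set
\[
a_n=\frac1{n!}\sum_{|\alpha|\le d+1}\|\jb x^\sigma\pi_n\,\partial^\alpha D_h^nU\| .
\]
By Lemma~\ref{l:poly}, each $a_n$ is finite, uniformly in $h$. Let $n$ be large, and put $\ell=n+\sigma+1$ and $T=\ell/\eps$. We take
\[
\phi=\chi(x/T)\,\ell\log T+(1-\chi(x/T))\log(\jb x^{\sigma+1}\pi_n),
\]
where $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. All shifts in $\pi_n$ are at most $\eps T$. So \eqref{weights} holds with constants independent of $n$, $h$ and $\eps$. We now fix $\eps$ as in Lemma~\ref{l:carleman}, and small enough for Lemma~\ref{l:mult} to apply to the $B_j$.

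We apply \eqref{carleman} to $\psi=\partial^\alpha D_h^n\theta$. The norms are finite by Lemma~\ref{l:poly}. On $|x|\le4T$ we use $e^\phi\le(CT)^\ell$ and $\|D_h\|_{L^2\to L^2}\le2$, so this region contributes at most $C_1^nn!$ to each norm. In view of \eqref{divform}, we obtain
\[
n!\,a_n\lesssim C_1^nn!+\sum_{|\alpha|\le d+1}\Big(\|\jb x^{\sigma+1}\pi_n\partial^\alpha D_h^nN\|_{\rm ext}+n\|\jb x^{\sigma-1}\pi_n\partial^\alpha D_h^n\theta\|_{\rm ext}\Big),
\]
where $\|\cdot\|_{\rm ext}$ is the norm of $L^2(|x|\ge2T)$.

On $|x|\ge T$ the functions $\log\pi_j$, $j\le n$, have uniformly bounded gradients. Since $D_h\theta=\int_0^h\partial_1\theta(\cdot+te_1)\,dt$, the last term is $O(n!\,a_{n-1})$. For the nonlinear term, we note that $D_h^nf=0$ on $|x|\ge2T$ when $n$ is large, and that
\[
\jb x^{\sigma+1}\lesssim n^{-1/4}\jb x^\sigma\jb{x^j}^\sigma
\]
there. We use \eqref{leibniz}, and Sobolev's inequality on unit balls for the factor with fewer derivatives. This gives
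\[
a_n\lesssim C_1^n+a_{n-1}+n^{-1/4}\sum_{j=0}^na_ja_{n-j}.
\]
For large $n$ the terms $j=0,n$ are absorbed on the left. Hence, for some $C_2$ and all $n\ge1$,
\[
a_n\le C_2^n+C_2a_{n-1}+\sum_{j=1}^{n-1}a_ja_{n-j}.
\]
So the series $\sum_{n\ge1}a_nz^n$ is majorized by the solution of
\[
Y=\frac{C_2z}{1-C_2z}+C_2z(a_0+Y)+Y^2,\qquad Y(0)=0,
\]
which is analytic near $z=0$. Thus $a_n\le C^{n+1}$. To conclude, we use $\pi_n\ge2^{-n}\jb x^n$ for $|x|\ge2n$, and the bound $\|D_h^nU\|\lesssim2^n$ for $|x|\le2n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:seed}]
We have $\|g\|_{L^1_{x_1}L^2_y}\lesssim\|\jb xg\|$, so part a) follows from Lemma~\ref{l:poly}. In the same way, Lemma~\ref{l:fact} gives
\[
|e^{ih\xi}-1|^n\,\big\||y|^n\tU(\xi)\big\|\le C^{n+1}n! .
\]
We choose $h=\min(1,|\xi|^{-1})$ and sum the exponential series. This proves b).

For c), interpolation between Lemma~\ref{l:fact} and $\|\jb xD_h^nU\|\le C^{n+1}$ gives
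\[
\big\|\partial_\xi^j[(e^{ih\xi}-1)^n\tU]\big\|\le C^{n+1}n^j\le(eC)^{n+1}j!,\qquad j\le n .
\]
Near a given $\xi\ne0$ we fix $h$ with $e^{ih\xi}\ne1$. Then $|\partial_\xi^j(e^{ih\xi}-1)^{-n}|\le C^nj!$ for $j\le n$, by Cauchy's estimates. The Leibniz rule now gives $\|\partial_\xi^n\tU\|\le C^{n+1}n!$ locally, with a new constant.
\end{proof}

\section{The low frequencies}\label{s:low}

Here we prove Proposition~\ref{p:low}. We extend $\widehat N$ up to the poles of $K$ by a fixed point argument. The strict concavity of $\mu$ keeps both inputs of the quadratic term away from their own poles.

For functions on $\R^{d-1}$ we set $\|g\|_*=\sup_t\jb t^d\|g\|_{L^2(B(t,1))}$. Then
\begin{equation}\label{conv}
\jb t^d|g_1*g_2(t)|\lesssim\|g_1\|_*\|g_2\|_* .
\end{equation}
By Proposition~\ref{p:seed}\,b) and \eqref{interp},
\begin{equation}\label{known}
\|\widehat U(\xi,\cdot+ip)\|_*\lesssim\jb\xi^{-2}\qquad\text{for }|p|\le\eps_1\min(|\xi|,1).
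\end{equation}

\begin{lemma}\label{l:K}
For $0<|\xi|\le\min(1,\xi_1/2)$ and $|p|<\mu(\xi)$ we have
\[
\sup_t\|K(\xi,\cdot+ip)\|_{L^2(B(t,1))}\lesssim1+|\xi|^{5/4}(\mu(\xi)-|p|)^{-1/4}.
\]
\end{lemma}

\begin{proof}
In this range $\mu\approx|\xi|$ and $\mu\le\lambda_0|\xi|$. Put $\beta=\mu^2-|p|^2\approx|\xi|(\mu-|p|)$. By \eqref{factor},
\begin{equation}\label{Kbound}
|K(\xi,t+ip)|\lesssim\frac{\xi^2+|t|^2}{|t|^2+\beta+|t\cdot p|}.
\end{equation}
This is bounded unless $|t|\le|\xi|$ and $|p|\ge\mu/2$. In that case we integrate first in the direction of $p$. With $t'\in\R^{d-2}$ the remaining variables, we get
\[
\int_{|t|\le|\xi|}|K|^2dt\lesssim|\xi|^3\int_{|t'|\le1}\frac{dt'}{|t'|^2+\beta}\lesssim|\xi|^3\beta^{-1/2},
\]
since $d\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:low}]
Let $\delta$ be small, and set
\[
\delta_1=2\delta/\eps_1,\qquad w(\xi)=\mu(\min(|\xi|,\delta)).
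\]
For $|\xi|>\delta_1$ the bound \eqref{known} covers all $|p|\le w(\xi)$. The constants below do not depend on $\delta$.

\medskip
\noindent\textbf{Step 1: the fixed point problem.}
Let $\mathcal X$ be the space of measurable functions $H$ on $\{0<|\xi|\le\delta_1,\ |\Im\zeta|<w(\xi)\}$ which are holomorphic in $\zeta$, with norm $\sup\jb{\Re\zeta}^d|H|$. We put $U_H=KH$ for $|\xi|\le\delta_1$ and $U_H=\widehat U$ for $|\xi|>\delta_1$. Define
\begin{multline}\label{Phi}
\Phi(H)(\xi,t+ip)=\widehat f(\xi,t+ip)\\
+\frac1{(2\pi)^d}\int_\R\int_{\R^{d-1}}Q\big(U_H(\xi',t'+ip'),U_H(\xi'',t-t'+ip'')\big)\,dt'\,d\xi' ,
\end{multline}
where $\xi'+\xi''=\xi$, $p'+p''=p$, $|p'|<w(\xi')$ and $|p''|<w(\xi'')$. By Cauchy's theorem, the inner integral does not depend on the splitting of $p$, and it is holomorphic in $t+ip$.

\medskip
\noindent\textbf{Step 2: the choice of the splitting.}
Let $a\le b$ be the numbers $|\xi'|,|\xi''|$, and put $\gamma=w(a)+w(b)-w(a+b)\le w(a)$. If $b\le\delta$, Lemma~\ref{l:disp}\,c) gives
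\[
\gamma\ge-\int_0^a\!\!\int_0^b\mu''(r+r')\,dr\,dr'\gtrsim ab^2 .
\]
If $b\ge\delta$, then $\gamma=w(a)$. When $a\le\delta_1$ we have $b\le2\delta_1$, so $\gamma\gtrsim ab^2$ in both cases.

Since $|p|<w(a+b)$, we can choose $p',p''$ parallel to $p$ with
\[
|p'|\le w(\xi')-\gamma/2,\qquad|p''|\le w(\xi'')-\gamma/2 .
\]
Let $I$ be $\jb t^d$ times the modulus of the inner integral in \eqref{Phi}. If $a>\delta_1$, then $I\lesssim\jb{\xi'}^{-2}$ by \eqref{conv} and \eqref{known}. If $a\le\delta_1$, we also use Lemma~\ref{l:K}, and find
\begin{equation}\label{inner}
I\lesssim(1+a^{5/4}\gamma^{-1/4})(1+b^{5/4}\gamma^{-1/4})(1+\|H\|_{\mathcal X})^2\lesssim a^{-1/4}(1+\|H\|_{\mathcal X})^2 .
\end{equation}
Integrating in $\xi'$ we obtain
\[
\|\Phi(H)\|_{\mathcal X}\le C_0+C\delta^{3/4}(1+\|H\|_{\mathcal X})^2 .
\]
The region $a>\delta_1$ does not involve $H$. So, by bilinearity, the Lipschitz constant of $\Phi$ on a fixed ball is $O(\delta^{3/4})$.

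We may assume that $C_0\ge\sup_{\R^d}\jb\zeta^d|\widehat N|$. For small $\delta$, the map $\Phi$ has a fixed point $H$ in the ball of radius $2C_0$. The same estimates, with $p=p'=p''=0$, show that $\Phi$ is also a contraction on the corresponding ball of functions of real $\zeta$. There $\widehat N$ is a fixed point, by \eqref{system}. Hence $H$ is a holomorphic extension of $\widehat N$.

\medskip
\noindent\textbf{Step 3: conclusion.}
Let $|\xi|\le\delta$ and $\vartheta<\vartheta'<1$. By \eqref{Kbound}, $K$ is uniformly bounded for $|p|\le\vartheta'\mu(\xi)$. The Paley--Wiener theorem gives $\|e^{p\cdot y}\tU(\xi)\|\lesssim1$ for these $p$. The weight $e^{\vartheta\mu|y|}$ is bounded by a sum of a fixed number of such exponentials. So $U$ has rate $\mu$ on $[-\delta,\delta]$.

To prove \eqref{cont}, fix a small $\delta'>0$. By \eqref{inner}, the region $a\le\delta'$ contributes $O(\delta'^{3/4})$ to $\widehat N(\xi,ip)$. The same is true for $\widehat N(0)$. In the region $a>\delta'$ we may take $p'=p$ and $p''=0$ once $\xi$ is small. The inner integral is then a constant multiple of
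\[
\int e^{p\cdot y}\,Q\big(\tU(\xi',y),\tU(\xi-\xi',y)\big)\,dy .
\]
We pass to the limit $(\xi,p)\to0$ by Proposition~\ref{p:seed} and dominated convergence. Then we let $\delta'\to0$.
\end{proof}

\section{The evanescent frequencies}\label{s:cont}

In this last section we prove Proposition~\ref{p:rate}. Let $\lambda$ be the supremum of the numbers $\lambda'\le\lambda_0$ such that $U$ has rate $\lambda'\rho$. By Proposition~\ref{p:seed}\,b) we have $\lambda>0$. By the definition of a rate, $U$ has rate
\[
w=\lambda\rho .
\]
We assume that $\lambda<\lambda_0$, and we will improve on this rate.

Fix $\lambda_1\in(\lambda,\lambda_0)$. By Proposition~\ref{p:low} there is $\xi_0>0$ such that
\begin{equation}\label{lowknown}
\lambda_1\rho\le\mu\ \text{ on }[-\xi_0,\xi_0],\qquad U\text{ has rate }\lambda_1\rho\text{ on }[-\xi_0,\xi_0].
\end{equation}
By Lemma~\ref{l:disp}\,d), the set $\mathcal Z=\{\xi\ne0:\ \mu(\xi)=w(\xi)\}$ consists of four points, and
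\begin{equation}\label{transv}
|\mu(\xi)-w(\xi)|\gtrsim\min(\dist(\xi,\mathcal Z),1)\qquad\text{for }|\xi|\ge\xi_0 .
\end{equation}
Away from $\mathcal Z$ we improve the rate by using the equation. The improved rate has a convex corner at each point of $\mathcal Z$. Analyticity in $\xi$ then gives an improvement at these points as well.

\subsection{The linear estimate}
To regularize the weights we use the bounded functions $\beta_R(r)=r/(1+r/R)$. They satisfy $0\le\beta_R'\le1$, $r|\beta_R''|\le1$ and $|\beta_R^{(j)}|\lesssim r^{1-j}$, uniformly in $R\ge1$.

\begin{lemma}\label{l:slice}
Let $\gamma>0$, $|\xi|\ge\xi_0$ and $a,b\ge0$, with
\[
a<w(\xi),\qquad a+b\le\lambda_1\rho(\xi),\qquad|a-\mu(\xi)|\ge b+\gamma .
\]
Put $\phi(y)=a|y|+b\,\beta_R(|y|)$. Then, uniformly in $\xi,a,b,R$,
\[
\|e^\phi\tU(\xi)\|\le C_\gamma\big(\|\jb y^{1/2}e^\phi\tN(\xi)\|+1\big).
\]
\end{lemma}

\begin{proof}
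Let $\gamma'=\min(1,\gamma/2,(\lambda_0-\lambda_1)\xi_0)$. The formula \eqref{factor} is valid in the tube $|\Im\zeta|<a+b+\gamma'$.

\medskip
\noindent\textbf{Case I: $a<\mu(\xi)$.} For $\zeta=t+ip$ in the tube we have
\[
\Re(\zeta\cdot\zeta+M)\ge|t|^2+(\mu-|p|)^2\gtrsim\jb k^2 .
\]
Here we used that $\mu-|p|\ge\gamma/2$, that $p$ is bounded, and that $\mu\sim|\xi|$ at infinity. So $K$ is uniformly bounded in the tube, and Lemma~\ref{l:mult} applies.

\medskip
\noindent\textbf{Case II: $a>\mu(\xi)$.} Put $L_1=L+2$ and $\psi=(L_1^2-\Delta_y)^{-1}\tU(\xi)$. Then
\[
(-\Delta_y+M)\psi=g,\qquad\tU=(L_1^2-M)\psi+g,\qquad g=B(\xi,D_y)(L_1^2-\Delta_y)^{-1}\tN .
\]
In this case $\xi$, and hence $M$, is bounded. The weight $\jb y^{1/2}$ is comparable to one whose logarithm has an arbitrarily small Lipschitz constant. So Lemma~\ref{l:mult} gives $\|\jb y^{1/2}e^\phi g\|\lesssim\|\jb y^{1/2}e^\phi\tN\|$. It remains to prove that
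\begin{equation}\label{helm}
\|e^\phi\psi\|\lesssim\|\jb y^{1/2}e^\phi g\|+1 .
\end{equation}

This is a classical Carleman estimate. Let $r=|y|$ and $\Theta(r)=\phi+\frac12\log r$. Put $z=e^\Theta\chi\psi$, where now $\chi=0$ for $r\le r_0$ and $\chi=1$ for $r\ge2r_0$. Since $a<w(\xi)$ and $\beta_R$ is bounded, $z\in H^2$. We have $e^\Theta(-\Delta+M)e^{-\Theta}=X+Y$, with
\[
X=-\Delta+M-\Theta'^2,\qquad Y=2\Theta'\partial_r+\Delta\Theta .
\]
Integration by parts gives
\[
2\Re\jb{Xz,Yz}=\int\Big(4\frac{\Theta'}r|\nabla z|^2+4\Big(\Theta''-\frac{\Theta'}r\Big)|\partial_rz|^2+(4\Theta''\Theta'^2-\Delta^2\Theta)|z|^2\Big)dy
\]
and
\[
\int\frac{\Theta'}r|\nabla z|^2dy=\Re\jb{Xz,r^{-1}\Theta'z}+\int\Big(\frac{\Theta'}r(\Theta'^2-M)+O(r^{-3})\Big)|z|^2dy .
\]
Since $\Theta'\ge\gamma$, we also have $|\partial_rz|\lesssim|Yz|+|z|/r$. For large $r_0$ it follows that
\[
\|(X+Y)z\|^2\ge\int\Big(4\frac{\Theta'}r\big(\Theta'^2-M+r\Theta'\Theta''\big)-\frac C{r^2}\Big)|z|^2dy .
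\]
Now $M\le\mu^2\le\mu\Theta'$, and therefore
\[
\Theta'^2-M+r\Theta'\Theta''\ge\Theta'(\Theta'-\mu+r\Theta'')\ge\Theta'(a-\mu-b)\ge\gamma^2 .
\]
So $\|r^{-1/2}z\|\lesssim\|(X+Y)z\|$, with $r_0$ depending only on $\gamma$. The terms coming from $r\le2r_0$ are bounded by $C\|\psi\|_{H^1}\lesssim1$. This proves \eqref{helm}.
\end{proof}

\subsection{The nonlinear estimate}
The rate $w$ is strictly subadditive. Precisely, there is $\kappa>0$ such that
\begin{equation}\label{subadd}
w(\xi)\le w(\xi')+w(\xi'')-3\kappa\min(|\xi'|,1)
\end{equation}
whenever $\xi=\xi'+\xi''$, $|\xi|\ge\xi_0$ and $|\xi'|\le|\xi''|$. Indeed, in this case $|\xi''|\ge\xi_0/2$, and
\[
w(\xi')+w(\xi'')-w(|\xi'|+|\xi''|)\ge\int_0^{|\xi'|}\big(w'(t)-w'(t+\xi_0/2)\big)\,dt .
\]

\begin{lemma}\label{l:improve}
Let $b$ be a function on $\R$ such that
\[
0\le b\le(\lambda_1-\lambda)\rho,\qquad|b(\xi)-b(\xi')|\le\kappa\min(|\xi-\xi'|,1).
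\]
Let $E\subset\{|\xi|\ge\xi_0\}$ be a set on which $b\le\frac12|\mu-w|$ and $\inf|\mu-w|>0$. If $U$ has rate $w+b$ on $\R\setminus E$, then it has rate $w+b$ on $\R$.
\end{lemma}

\begin{proof}
Fix $\vartheta<1$ close to one, and set
\[
\phi_\xi(y)=\vartheta w(\xi)|y|+\vartheta b(\xi)\beta_R(|y|),\qquad S_R=\sup_{\xi\in\R}\|e^{\phi_\xi}\tU(\xi)\| .
\]
This is finite, because $U$ has rate $w$. We need to bound it uniformly in $R$. For $\xi\notin E$ such a bound holds by assumption.

Let $\xi\in E$. By the symmetry of $Q$,
\[
\tN(\xi)=\widetilde f(\xi)+\frac1\pi\int_{|\xi'|\le|\xi''|}Q\big(\tU(\xi'),\tU(\xi'')\big)\,d\xi',\qquad\xi''=\xi-\xi' .
\]
By \eqref{subadd} and the assumption on $b$,
\[
\phi_\xi(y)\le\phi_{\xi''}(y)+\vartheta w(\xi')|y|-\kappa\min(|\xi'|,1)|y| .
\]
Moreover $\jb y^{3/4}e^{-\kappa\min(|\xi'|,1)|y|}\lesssim1+|\xi'|^{-3/4}$. We estimate $\tU(\xi')$ in $L^\infty$ by \eqref{interp}, and get
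\[
\|\jb y^{3/4}e^{\phi_\xi}\tN(\xi)\|\lesssim1+S_R\int(1+|\xi'|^{-3/4})\jb{\xi'}^{-2}d\xi'\lesssim1+S_R .
\]

Let $4\gamma=\inf_E|\mu-w|$. If $(1-\vartheta)L\le\gamma$, then Lemma~\ref{l:slice} applies to the weight $\phi_\xi$. We split the norm of $\tN$ at $|y|=r_1$, and obtain
\[
S_R\le C(r_1)+Cr_1^{-1/4}(1+S_R).
\]
We choose $r_1$ large, and then let $R\to\infty$.
\end{proof}

\subsection{Crossing the dispersion relation}
The last ingredient is a lemma of Hartogs type. It says that the exponential decay rate of a holomorphic family cannot have a convex corner.

\begin{lemma}\label{l:corner}
Let $\psi(z)$ be a bounded holomorphic function with values in $L^2(\R^{d-1})$, defined near the disc $|z|\le r$. Let $w_0,w_1\in\R$ and $\kappa_0>0$. Assume that for every $\gamma>0$,
\[
\|\psi(z)\|_{L^2(|y|>R)}\le C_\gamma\,e^{-(w_0+w_1z+\kappa_0|z|-\gamma)R}\qquad\text{for }z\in[-r,r],\ R\ge1 .
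\]
Then there is $\gamma_0>0$ such that $\|\psi(z)\|_{L^2(|y|>R)}\lesssim e^{-(w_0+\gamma_0)R}$ for all $z$ near $0$.
\end{lemma}

\begin{proof}
The functions
\[
h_R(z)=R^{-1}\log\|\psi(z)\|_{L^2(|y|>R)}+w_0+w_1\Re z
\]
are subharmonic and uniformly bounded above. For each $\gamma>0$ and all large $R$, we have $h_R\le\gamma-\kappa_0|z|$ on $[-r,r]$. In the upper half-disc consider the bounded harmonic function
\[
g(z)=-\frac2\pi\Im\Big(z\log\frac z{ir}\Big)=\frac2\pi\Big(\Big(\frac\pi2-\arg z\Big)\Re z+\Im z\,\log\frac r{|z|}\Big).
\]
It equals $|z|$ on the diameter, and both terms on the right are nonnegative. Let $\varpi$ be the harmonic measure of the circular arc, so that $\varpi(z)\lesssim\Im z$ near zero. By the maximum principle,
\[
h_R\le\gamma-\kappa_0g+C\varpi,
\]
with $C$ independent of $\gamma$ and $R$.

Because of the logarithm, $C\varpi\le\kappa_0g/2$ on a small half-circle $|z|=r_1$. On this half-circle $g$ has a positive minimum. The same argument applies in the lower half-disc. Taking $\gamma$ small, we find $\gamma_0>0$ such that $h_R\le-2\gamma_0$ on $|z|=r_1$ for all large $R$. By the maximum principle this also holds inside the circle, and the lemma follows.
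\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rate}]
We use Lemma~\ref{l:improve} twice. First, for $\gamma>0$ we take
\[
b=\kappa_1\min\big(\rho(\xi),(\dist(\xi,\mathcal Z)-\gamma)_+\big),\qquad E=\{|\xi|\ge\xi_0,\ \dist(\xi,\mathcal Z)\ge\gamma\}.
\]
By \eqref{transv}, the conditions on $b$ hold for a small $\kappa_1>0$ which does not depend on $\gamma$. Outside $E$, either $b=0$ or \eqref{lowknown} applies. So $U$ has rate $w+b$, for every $\gamma>0$.

Let $\xi_*\in\mathcal Z$. The function $w$ is smooth near $\xi_*$. By Proposition~\ref{p:seed}\,c), the family $\psi(z)=\tU(\xi_*+z)$ therefore satisfies the hypotheses of Lemma~\ref{l:corner} on a small disc, with
\[
w_0=w(\xi_*),\qquad w_1=w'(\xi_*),\qquad\kappa_0=\kappa_1/2 .
\]
It follows that $U$ has rate $w+\gamma_1$ on a neighborhood $\mathcal O$ of $\mathcal Z$, for some $\gamma_1>0$.

Second, we take
\[
b=\kappa_2\rho,\qquad E=\{|\xi|\ge\xi_0\}\setminus\mathcal O .
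\]
For small $\kappa_2>0$ the conditions on $b$ hold, and $b\le\gamma_1$. By the previous step and \eqref{lowknown}, $U$ has rate $w+b$ outside $E$. So $U$ has rate $(\lambda+\kappa_2)\rho$ on $\R$. This contradicts the definition of $\lambda$, and hence $\lambda=\lambda_0$.
\end{proof}

This completes the proof of Proposition~\ref{p:dipole}, and with it the proofs of Theorems~\ref{t:main} and~\ref{t:general}.

\end{document}
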